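\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\bar}{\overline}

\title{A direct proof that Legendrian graphs have rulings\\ exactly when they have augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

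\begin{document}

\begin{abstract}
An, Bae and K\'alm\'an showed that a bordered Legendrian graph in standard contact three-space has a normal ruling if and only if its DGA has an augmentation. We give a short, self-contained proof, valid for every grading and every nonzero commutative coefficient ring. It runs once across the given front and rests on two lemmas about triangular matrices, one for crossings and one for vertices. It uses no isotopy and does not assume the corresponding theorem for links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A front diagram of a Legendrian link carries two kinds of non-classical data. Normal rulings, due to Chekanov and Pushkar \cite{CP} and to Fuchs \cite{Fuchs}, are decompositions of the front into pairs of paths. Augmentations are rank one representations of the Chekanov--Eliashberg DGA \cite{Chekanov}. By the work of Fuchs \cite{Fuchs}, Fuchs--Ishkhanov \cite{FI} and Sabloff \cite{Sabloff}, a knot has a ruling exactly when it has an augmentation to $\Z/2\Z$. Leverson extended this to all fields and to links in $\#^k(S^1\times S^2)$ \cite{Leverson16,Leverson17}.

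For Legendrian graphs, the DGA was constructed by An and Bae \cite{AB}, and rulings were defined by An, Bae and K\'alm\'an \cite{ABK}. The first main theorem of \cite{ABK} is the case $R=\Z$ of the following statement.

\begin{bigtheorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\sL$ be a bordered Legendrian graph with a Maslov potential, and let $R$ be a nonzero commutative ring. Then $\sL$ has a $\rho$-graded normal ruling if and only if $\cA(\sL)$ has a $\rho$-graded augmentation with values in $R$.
\end{bigtheorem}

The proof in \cite{ABK} closes up the graph and doubles it to a link in $\#^k(S^1\times S^2)$. It then appeals to isotopy invariance, to a comparison with the DGA of Ekholm and Ng \cite{EN}, and finally to Leverson's theorem. Over finite fields there is a second route. An, Bae and Su \cite{ABS} count the augmentations in terms of a ruling polynomial. Their result is finer and its proof is much longer, involving the orbit structure of the augmentation varieties at the vertices.

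In this article we prove Theorem~\ref{thm:A} from the definitions. An augmentation puts a triangular differential on the strands over each vertical line, and the normal form of this differential pairs the strands. Three observations keep the argument short.
\begin{enumerate}
\item As far as existence is concerned, a ruling obeys only one rule at a vertex: the pairs that avoid the vertex do not change.
\item An augmentation gives a homotopy equivalence between the left and the right half-edges at a vertex. The one chain map \eqref{eq:Psi} built from it proves both implications there. Cusps and the left border are special cases.
\item At a crossing, the configurations that allow a switch are the transposes of those that forbid it. One commuting matrix and one $2\times2$ identity therefore cover all cases.
\end{enumerate}

Much of the framework is borrowed. The normal form is Barannikov's \cite{Barannikov}. It was used to produce rulings from generating families in \cite{CP}, and from augmentations by Fuchs and Rutherford \cite{FR}. Henry and Rutherford \cite{HR} and Su \cite{Su} counted augmentations of links and tangles by following such complexes across a front. The extension of that method to graphs in \cite{ABS} is the work closest to ours. We use Sivek's half-disks \cite{Sivek}, K\'alm\'an's path matrices \cite{Kalman}, and the smoothing of bivalent vertices from \cite{AB}. Polygon counts like those of Section~\ref{sec:aug} occur in \cite{Sivek,Su,AB,ABS}, and formulas \eqref{eq:transfer} and \eqref{eq:Psi} are instances of homological perturbation \cite{Gugenheim}. We prove everything that we use. We do not treat the ruling polynomial, or its relation to the Kauffman--Vogel polynomial, which is the other main result of \cite{ABK}.

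Section~\ref{sec:graphs} fixes conventions and recalls the DGA. Section~\ref{sec:rulings} turns rulings into sequences of pairings, and Section~\ref{sec:aug} turns augmentations into sequences of matrices. Section~\ref{sec:proof} compares the two.

\section{Bordered Legendrian graphs}\label{sec:graphs}

\subsection{Fronts and Maslov potentials}

A \emph{bordered Legendrian graph} $\sL$ lies in a slab $[-M,M]\times\R^2_{yz}$ of $(\R^3,\ker(dz-y\,dx))$ and may have endpoints on the two walls. We identify it with its front, whose crossings, cusps and vertices are assumed to have distinct $x$-coordinates. A vertex has \emph{type} $(\ell,r)$ if it has $\ell$ half-edges on its left and $r$ on its right. The half-edges on each side are ordered from top to bottom in the front. The \emph{left closure} of $\sL$ joins all left endpoints, if there are any, to one new vertex.

A \emph{Maslov potential} $\mu$ assigns an element of $\Z/2\kappa\Z$, where $\kappa\ge0$, to each arc in the complement of the cusps and vertices. At each cusp the upper arc has potential one more than the lower arc. The modulus is even so that the signs below make sense. A potential with odd modulus can be lifted to twice that modulus by orienting the edges, and any lift will do. We fix a divisor $\rho\ge0$ of $2\kappa$ and write $\equiv$ for congruence modulo $\rho$.

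\subsection{The DGA}\label{sec:dga}

We recall the definition from \cite{AB} and \cite[Section~4.1]{ABK}. The diagram $\res(\sL)$ is obtained from the left closure by Ng's procedure \cite{Ng}. Left cusps are rounded, and each right cusp becomes a crossing followed by a rounded cap. Just before reaching a vertex, its left half-edges perform a half twist, in which any two of them cross once. At every crossing the descending strand is the overstrand.

The algebra $\cA(\sL)$ is the free unital $\Z$-algebra on the following generators.
\begin{itemize}
\item Each crossing $c$ of $\res(\sL)$ is a generator of degree $|c|=\mu(\text{over})-\mu(\text{under})$.
\item At a vertex $v$, each clockwise spiral from a half-edge $i$ to a half-edge $j$ is a generator. If the spiral meets the vertical line through $v$ exactly $n$ times, we write it as $v^n_{ij}$. Its degree is $\mu_i-\mu_j+n-1$.
\end{itemize}
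Thus $v^n_{ij}$ exists for odd $n$ when $i,j$ are on opposite sides, and for even $n$ when they are on the same side, with $i<j$ if $n=0$. We set $v^n_{ij}=0$ otherwise. The differential of a spiral is
\begin{equation}\label{eq:dv}
\partial v^n_{ij}=\delta_{n,2}\,\delta_{i,j}+\sum_{a+b=n}\sum_k(-1)^{\mu_i-\mu_k+a}\,v^a_{ik}v^b_{kj}.
\end{equation}

A \emph{polygon} is an orientation preserving immersed disk with corners and with boundary on $\res(\sL)$, taken up to reparametrization. A corner at a crossing $c$ covers one quadrant. It is \emph{positive} for the left and right quadrants, and a polygon has exactly one positive corner. It has sign $(-1)^{|c|-1}$ for the bottom and right quadrants, and sign $+1$ otherwise. Each boundary point lying over a vertex is also a corner. Such a corner has sign $+1$, may have any angle, and is labelled by the spiral that sweeps out this angle. The \emph{word} of a polygon is the product of all its signs and of the labels of its non-positive corners, read counterclockwise from the positive corner. Then $\partial c$ is the sum of the words of the polygons with positive corner at $c$. The definition in \cite{ABK} keeps only the words of degree $|c|-1$, but we shall see that all of them have this degree.

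A closed component without vertices carries a base point, which we put at a cusp. It contributes an invertible generator $t$ with $|t|=0$ and $\partial t=0$. The word of a polygon records $t^{\pm1}$ whenever its boundary passes the base point, the exponent depending on the direction.

\begin{remark}
Base points are not mentioned in \cite{ABK}, but they are present in the theorem of Leverson used there, while in \cite{AB} every component has a vertex. One of these conventions is needed, since the standard unknot would otherwise have $\partial c=2$. If every closed component has a vertex, there are no base points and $\cA(\sL)$ is literally the algebra of \cite{ABK}.
\end{remark}

\begin{definition}
A unital ring homomorphism $\epsilon\colon\cA(\sL)\to R$ is \emph{$\rho$-graded} if it vanishes on all generators of degree $\not\equiv0$. It is an \emph{augmentation} if $\epsilon\circ\partial=0$.
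\end{definition}

\subsection{Cusps as vertices}\label{sec:cusps}

Let $\sL^+$ be the left closure of $\sL$ with every cusp declared to be a vertex of type $(0,2)$ or $(2,0)$. It has no base points. The diagrams $\res(\sL^+)$ and $\res(\sL)$ agree, because the crossing at a right cusp is the half twist on two strands.

The polygons of $\res(\sL)$ are those polygons of $\res(\sL^+)$ whose corners at former cusps cover a single sector, and so have label $v^0_{12}$ or $v^2_{21}$. Hence $\cA(\sL)$ is obtained from $\cA(\sL^+)$ by substituting, at each cusp,
\begin{equation}\label{eq:smooth}
v^0_{12}\mapsto1,\qquad v^2_{21}\mapsto1,\qquad\text{all other }v^n_{ij}\mapsto0.
\end{equation}
At a base point the first two values are $t$ and $t^{-1}$ instead. The substitution commutes with $\partial$. Indeed, it kills $\partial v^2_{11}=1-v^0_{12}v^2_{21}$ and $\partial v^2_{22}=1-v^2_{21}v^0_{12}$, and every term of any other $\partial v^n_{ij}$ contains a generator that is sent to $0$.

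Choose vertical lines, called \emph{slices} and numbered $0,\dots,N$ from left to right, that cut $\sL^+$ into \emph{strips} containing one crossing or one vertex each. Slice $0$ meets no strand, and slice $N$ is the right border. We cut $\res(\sL^+)$ in the same way, keeping each half twist in the strip of its vertex. The strands on a slice are numbered from top to bottom, and $\mu_i$ is the potential of strand $i$.

When we discuss a single strip, primes refer to its right slice. In a \emph{crossing strip}, the crossing involves strands $m$ and $m+1$, and $s$ denotes both their transposition and its permutation matrix. In a \emph{vertex strip}, the strands on the two slices are
\[
U\sqcup V\sqcup W\qquad\text{and}\qquad U\sqcup V'\sqcup W.
\]
Here $V$ and $V'$ are the left and right half-edges, while the \emph{outer} strands $U$ and $W$ pass above and below the vertex.

\section{Rulings for bordered Legendrian graphs}\label{sec:rulings}

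\subsection{Normal rulings}

A \emph{pairing} on a slice is a fixed point free involution $\sigma$ of its strands such that $\mu_i\equiv\mu_{\sigma(i)}+1$ whenever $i<\sigma(i)$. Suppose that $\sigma(m)\ne m+1$. We call $\sigma$ \emph{normal at $m$} if the intervals spanned by $\{m,\sigma(m)\}$ and $\{m+1,\sigma(m+1)\}$ are disjoint or nested. Thus $\sigma$ fails to be normal exactly when
\begin{equation}\label{eq:interlaced}
\sigma(m)<\sigma(m+1)<m,\qquad m+1<\sigma(m)<\sigma(m+1),\qquad\text{or}\qquad\sigma(m+1)<m<\sigma(m).
\end{equation}
Exchanging $m$ and $m+1$ turns these three configurations into the three normal ones. So exactly one of $\sigma$ and $s\sigma s$ is normal at $m$.

Consider first a front without vertices, some of whose crossings may be marked. A \emph{$\rho$-graded normal ruling} consists of a set of unmarked crossings of degree $\equiv0$, called \emph{switches}, and a decomposition of the front, smoothed horizontally at the switches, into pairs of $x$-monotone paths. The two paths of a pair start at a common left cusp or on the left border, end at a common right cusp or on the right border, and are otherwise disjoint. The decomposition must induce a pairing on each border, and must be normal at each switch, where two different pairs meet.

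Now let $\phi$ be a perfect matching of the half-edges at a vertex. The \emph{resolution} of \cite[Section~2.2]{ABK} replaces a small neighborhood of the vertex by a tangle with some marked crossings. We need only the following features of this tangle. It joins the half-edges as $\phi$ prescribes. Two half-edges on opposite sides are joined by an arc without cusps. Two half-edges on the same side are joined by an arc with one cusp, whose two branches do not cross each other. The matching $\phi$ is \emph{$\rho$-graded} if $\mu$ extends over the tangle modulo $\rho$.

\begin{definition}[\cite{ABK}]
A \emph{$\rho$-graded normal ruling} of $\sL$ is a $\rho$-graded matching at each vertex, together with a $\rho$-graded normal ruling of the resolved front.
\end{definition}

\subsection{Sequences of pairings}

\begin{definition}
A \emph{pairing sequence} consists of a pairing on every slice of $\sL^+$, such that the pairings $\sigma,\sigma'$ on the two sides of each strip satisfy the appropriate condition below.
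\begin{itemize}
\item[(C)] In a crossing strip, $\sigma(m)\neq m+1$. Moreover, either $\sigma'=s\sigma s$, or else $\sigma'=\sigma$, $\mu_m\equiv\mu_{m+1}$ and $\sigma$ is normal at $m$.
\item[(V)] In a vertex strip, two outer strands are paired by $\sigma$ if and only if they are paired by $\sigma'$.
\end{itemize}
\end{definition}

Under (V), an outer strand is paired into $V$ by $\sigma$ exactly when it is paired into $V'$ by $\sigma'$. We then define the \emph{induced matching} $\phi$ of $V\sqcup V'$. It consists of the pairs of $\sigma$ inside $V$, the pairs of $\sigma'$ inside $V'$, and the pairs $\{\sigma(p),\sigma'(p)\}$ for outer strands $p$ with $\sigma(p)\in V$. This matching is $\rho$-graded, because $\sigma(p)$ and $\sigma'(p)$ lie on the same side of $p$ and so have congruent potentials.

\begin{proposition}\label{prop:rulings}
The graph $\sL$ has a $\rho$-graded normal ruling if and only if $\sL^+$ has a pairing sequence.
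\end{proposition}

\begin{proof}
A ruling of a resolved front matches up the strands on every slice. These matchings are pairings, since the condition on potentials holds at the left border and at left cusps and is preserved at switches. Condition (C) restates the definition. Condition (V) holds because outer strands meet nothing inside a vertex strip.

Conversely, take a pairing sequence and resolve each vertex of $\sL$ by its induced matching. Let the switches be the crossings at which the second alternative of (C) occurs. In particular, there are no switches in the new tangles. In a vertex strip, each pair of $\sigma$ inside $V$ then ends at a cusp, and each pair of $\sigma'$ inside $V'$ starts at a cusp. Every other arc of the tangle is paired with the same outer strand at both ends. The same description applies at the cusps of $\sL$. So paired strands never cross, and we have a ruling.
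\end{proof}

\section{Augmentations for bordered Legendrian graphs}\label{sec:aug}

Throughout this section we work in $\res(\sL^+)$. We write $E_{ij}$ for the matrix units and $J=\diag((-1)^{\mu_i})$, and we put $\bar G=JG^{-1}J$ for an invertible matrix $G$.

\subsection{Counting polygons}

A \emph{half-polygon} for a slice and two strands $i<j$ is defined like a polygon, with two changes. It lies to the left of the slice, and its positive corner is replaced by a side that runs along the slice from $j$ to $i$. Its word is read counterclockwise from that side. Let $A_{ij}$ be the sum of these words. This gives a strictly upper triangular matrix $A$ on each slice.

Inside a strip, label the strands entering from the left by their initial positions, and keep these labels through crossings. At a crossing $c$ of strands $i<j$, strand $i$ descends. The lower boundary of a polygon runs to the right and the upper boundary runs to the left. Each may go straight through $c$ or, at a non-positive corner, turn from $i$ to $j$. The lower boundary does so in the top quadrant and the upper boundary in the bottom quadrant. Their weights are therefore the entries of
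\begin{equation}\label{eq:gamma}
\gamma=1+cE_{ij}\qquad\text{and}\qquad\bar\gamma=1+(-1)^{|c|-1}cE_{ij},
\end{equation}
respectively. In particular:
\begin{itemize}
\item[$(*)$] From left to right, the label of an upper boundary never increases and the label of a lower boundary never decreases.
\end{itemize}

The preimages of the slices in a polygon or half-polygon are disjoint arcs, which we call \emph{cuts}. They divide the disk into \emph{pieces}, each lying over one strip. An \emph{exit} of a piece is a side on the right slice of its strip, or a positive corner.

Since all edges are graphs over the $x$-axis, a piece is made of \emph{bands}, that is, regions swept out by a vertical segment between an upper and a lower boundary path. A band can end only at a slice, at a positive corner, or at the $x$-coordinate of a vertex corner. At a corner labelled $v^n_{ij}$, the vertical line through $v$ divides the angle into $n+1$ parts. These lie alternately on its left and right, and each begins a band. The $n$ vertical segments between them end on outer strands, and the bands lead away from $v$ without meeting another vertex. So a piece is either one band with no vertex corner, or the union of the $n+1$ bands at one vertex corner.

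\begin{lemma}\label{lem:exit}
Every piece has exactly one exit.
\end{lemma}

\begin{proof}
We first find one exit. A band without vertex corners has an exit at its right end, and a band to the right of a vertex reaches the right slice. The remaining case is one band that runs to the left from a corner $v^0_{ij}$ with $i,j\in V$. At the vertex its upper boundary has the larger label, since the half twist reverses the order. By $(*)$ this stays true as we move left. So the band cannot reach the left slice, and it ends in a positive corner.

There is one more piece than there are cuts. Each cut is an exit of exactly one piece, and there is just one further exit, namely the positive corner or the distinguished side. Hence there are as many exits as pieces.
\end{proof}

Following exits leads from any piece, always to the right, to the piece with that last exit. So a polygon or half-polygon consists of this last piece, with an arbitrary half-polygon attached to each of its cuts on the left slice.

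In a vertex strip, let $c_1,\dots,c_K$ be the crossings of the half twist from left to right, and let $\gamma_1,\dots,\gamma_K$ be their matrices \eqref{eq:gamma}, indexed by $V$. Put
\[
G_\nu=\gamma_1\cdots\gamma_\nu,\qquad H_\nu=\gamma_{\nu+1}\cdots\gamma_K,\qquad G=G_\nu H_\nu.
\]
Lower boundary paths through the half twist are counted by $G$, and upper ones by $\bar\gamma_K\cdots\bar\gamma_1=\bar G$. Let $Y_n=(v^n_{ij})$, a matrix indexed by $V\sqcup V'$. Blocks of matrices are indicated by superscripts.

\begin{lemma}\label{lem:count}
In a crossing strip with crossing $c$ and $\gamma=1+cE_{m,m+1}$,
\begin{equation}\label{eq:countC}
\partial c=A_{m,m+1},\qquad A'=s\bar\gamma\,(A-A_{m,m+1}E_{m,m+1})\,\gamma s.
\end{equation}
In a vertex strip,
\begin{equation}\label{eq:countV}
A'=\begin{pmatrix}
A^{UU}&A^{UV}G\,Y_1^{VV'}&A^{UW}+A^{UV}G\,Y_2^{VV}\bar GA^{VW}\\
0&Y_0^{V'V'}&Y_1^{V'V}\bar GA^{VW}\\
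0&0&A^{WW}
\end{pmatrix},
\end{equation}
and if $c_\nu$ is the crossing of the strands $i<j$ of $V$, then
\begin{equation}\label{eq:countT}
\partial c_\nu=\bigl(\bar{G_{\nu-1}}\,A^{VV}G_{\nu-1}\bigr)_{ij}+(-1)^{|c_\nu|-1}\bigl(H_\nu\,Y_0^{VV}\,\bar{H_\nu}\bigr)_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
We list the pieces with one exit. In a crossing strip, each is a band that starts on the left slice. If it starts between $m$ and $m+1$, it ends in the left quadrant of $c$. Otherwise its two boundaries pass independently to the right slice. This gives \eqref{eq:countC}.

In a vertex strip, suppose first that the exit is on the right slice. If there is no vertex corner, the band lies between two outer strands. These bands give the terms $A^{UU}$, $A^{UW}$ and $A^{WW}$. If there is a vertex corner, exactly one part of its angle lies to the right of the vertex. In clockwise order, the parts are then
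\[
\text{(right)},\qquad\text{(left, right)},\qquad\text{(right, left)},\qquad\text{or}\qquad\text{(left, right, left)}.
\]
An initial left band has its upper boundary in $U$ and its lower boundary in the half twist, so it contributes $A^{UV}G$. Likewise a final left band contributes $\bar GA^{VW}$. The four cases give the four terms of \eqref{eq:countV} that contain some $Y_n$.

Suppose next that the exit is a positive corner at $c_\nu$. The piece is then one band. It runs either from the left quadrant of $c_\nu$ to the left slice, or from the right quadrant to a corner at the vertex with $n=0$. The two terms of \eqref{eq:countT} count the corresponding pairs of boundary paths, so it remains to see that the paths of such a pair do not meet again. In the first term the upper path has the smaller label on the left slice, hence everywhere by $(*)$. But two paths that run into a crossing from the right have the larger label on top. In the second term the upper path has the larger label at the vertex, hence everywhere. But two paths that run into a crossing from the left have the smaller label on top.
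\end{proof}

By induction from the left, these formulas show that all our sums are finite, that every word in $A_{ij}$ has degree $\mu_i-\mu_j-1$, and that every word in $\partial c$ has degree $|c|-1$.

\subsection{The local equations}

A matrix over $R$ whose rows and columns are indexed by strands has \emph{degree} $e$ if its $(i,j)$ entry vanishes unless $\mu_i-\mu_j\equiv e$. Let $\epsilon\colon\cA(\sL^+)\to R$ be any $\rho$-graded homomorphism. On each slice put
\[
D=J\,\epsilon(A).
\]
This matrix is strictly upper triangular of degree $1$, and it depends only on the values of $\epsilon$ to the left of the slice. From now on $c$, $G$, $G_\nu$ and $H_\nu$ also denote their images under $\epsilon$.

At a crossing put $T(c)=(1+cE_{m,m+1})s$. At a vertex put
\begin{equation}\label{eq:X}
X_n=\begin{pmatrix}G&0\\0&J^{V'V'}\end{pmatrix}\epsilon(Y_n)\begin{pmatrix}J^{VV}G^{-1}&0\\0&1\end{pmatrix},
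\end{equation}
a matrix of degree $1-n$, and name the first few blocks by
\[
X_0=\begin{pmatrix}d&0\\0&d'\end{pmatrix},\qquad
X_1=\begin{pmatrix}0&f\\g&0\end{pmatrix},\qquad
X_2=\begin{pmatrix}h&0\\0&h'\end{pmatrix}.
\]

\begin{proposition}\label{prop:local}
In a crossing strip, $\epsilon(\partial c)=0$ if and only if $D_{m,m+1}=0$. In that case
\[
D'=T(c)^{-1}D\,T(c).
\]
In a vertex strip, $\epsilon\circ\partial$ vanishes on all generators of the strip if and only if
\begin{equation}\label{eq:MC}
d=D^{VV}\qquad\text{and}\qquad\sum_{a+b=n}(-1)^aX_aX_b=-\delta_{n,2}\cdot1\quad\text{for all }n\ge0.
\end{equation}
In that case, for $P=D^{UV}$, $Q=D^{VW}$ and $S=D^{UW}$,
\begin{equation}\label{eq:transfer}
D=\begin{pmatrix}D^{UU}&P&S\\0&d&Q\\0&0&D^{WW}\end{pmatrix},\qquad
D'=\begin{pmatrix}D^{UU}&Pf&S+PhQ\\0&d'&gQ\\0&0&D^{WW}\end{pmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
The formulas for $D'$ are \eqref{eq:countC} and \eqref{eq:countV}, multiplied on the left by $J'$. At a crossing we use $J'=sJs$.

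Call the two outer factors in \eqref{eq:X} $\alpha$ and $\beta$. Then $\beta\alpha=J$, the sign matrix of $V\sqcup V'$. Equation \eqref{eq:dv} reads $\partial Y_n=\delta_{n,2}+\sum(-1)^aJY_aJY_b$. Therefore
\[
\beta^{-1}\epsilon(\partial Y_n)\,\beta=\delta_{n,2}+\sum_{a+b=n}(-1)^aX_aX_b,
\]
which accounts for the second condition in \eqref{eq:MC}.

For the half twist, \eqref{eq:countT} gives
\[
(-1)^{\mu_i}\epsilon(\partial c_\nu)=\bigl(G_{\nu-1}^{-1}D^{VV}G_{\nu-1}\bigr)_{ij}-\bigl(G_\nu^{-1}d\,G_\nu\bigr)_{ij}=\bigl(G_\nu^{-1}(D^{VV}-d)\,G_\nu\bigr)_{ij}.
\]
The last step holds because conjugation by $\gamma_\nu$ does not change the $(i,j)$ entry of a strictly upper triangular matrix. These expressions all vanish if $d=D^{VV}$. Otherwise, choose a nonzero entry $(i,j)$ of $D^{VV}-d$ with $j-i$ minimal. Conjugation by an upper unitriangular matrix preserves this entry, so the crossing of $i$ and $j$ has $\epsilon(\partial c_\nu)\ne0$.
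\end{proof}

For $n\le2$, the equations \eqref{eq:MC} say that $d^2=0$, $d'^2=0$, and
\begin{equation}\label{eq:equiv}
df=fd',\qquad d'g=gd,\qquad fg=1+dh+hd,\qquad gf=1+d'h'+h'd'.
\end{equation}
In other words, $f$ and $g$ are inverse homotopy equivalences.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Normal forms}

On a given slice, let $B$ be the group of upper triangular matrices over $R$ of degree $0$ with units on the diagonal. Matrices act on column vectors, with standard basis $e_i$. For a pairing $\sigma$, put $N_\sigma=\sum_{i<\sigma(i)}E_{i,\sigma(i)}$. We say that $D$ has \emph{type $\sigma$} if $D=uN_\sigma u^{-1}$ for some $u\in B$. Such a matrix is \emph{acyclic}, meaning that $\ker D=\operatorname{im}D$.

For an interval $I$ of strands, passing to the diagonal block $D^{II}$ is multiplicative on upper triangular matrices. Hence, over a field, $\rk I\coloneqq\rk D^{II}$ is the number of pairs of $\sigma$ inside $I$. For $p<q$ it follows that
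\begin{equation}\label{eq:rank}
\rk[p,q]-\rk(p,q]-\rk[p,q)+\rk(p,q)=\begin{cases}1&\sigma(p)=q;\\0&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}[Barannikov \cite{Barannikov}]\label{lem:normal}
Over a field, an acyclic strictly upper triangular matrix $D$ of degree $1$ has a unique type.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:rank}. For existence we use the standard reduction, as in \cite{ZC}. Give $e_i$ degree $\mu_i$ modulo $\rho$. Let $\lambda(w)$ be the largest index of a nonzero coordinate of $w$, with $\lambda(0)=0$. For each $j$, choose a homogeneous $u_j$ with $\lambda(u_j)=j$ that minimizes $\lambda(Du_j)$.

The nonzero values $\lambda(Du_j)$ are distinct. Otherwise we could lower one of them by subtracting from $u_j$ a multiple of an earlier $u_i$, necessarily of the same degree. If $i=\lambda(Du_j)>0$, then $Du_j$ is a homogeneous cycle, so $Du_i=0$ by minimality, and we replace $u_i$ by $Du_j$. Now $D$ pairs off some vectors of the basis $(u_j)$ and kills the rest. By acyclicity no vector is left unpaired.
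\end{proof}

\subsection{Crossings}

In a crossing strip, the possible values of $\epsilon(c)$ form the set $\Gamma=R$ if $\mu_m\equiv\mu_{m+1}$, and $\Gamma=\{0\}$ otherwise.

\begin{lemma}\label{lem:crossing}
Let $D$ have type $\sigma$. Then $D_{m,m+1}=0$ if and only if $\sigma(m)\ne m+1$. In that case there is a bijection $c\mapsto\tilde c$ of $\Gamma$ such that $T(c)^{-1}D\,T(c)$ has
\begin{enumerate}
\item type $s\sigma s$, if $\tilde c=0$;
\item type $s\sigma s$, if $\tilde c$ is a unit and $\sigma$ is not normal at $m$;
\item type $\sigma$, if $\tilde c$ is a unit and $\sigma$ is normal at $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=uN_\sigma u^{-1}$ and $E=E_{m,m+1}$. The entry $D_{m,m+1}$ is a unit multiple of $(N_\sigma)_{m,m+1}$, which proves the first claim. Put
\[
\tilde c=(c\,u_{m+1,m+1}-u_{m,m+1})\,u_{mm}^{-1}.
\]
Then $(1-cE)u(1+\tilde cE)$ lies in $B$ and has zero $(m,m+1)$ entry. So its conjugate by $s$, which is $T(c)^{-1}u\,T(\tilde c)$, lies in $B'$. Consequently
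\begin{equation}\label{eq:reduce}
T(c)^{-1}D\,T(c)\quad\text{is $B'$-conjugate to}\quad N(\sigma,\tilde c)\coloneqq T(\tilde c)^{-1}N_\sigma T(\tilde c).
\end{equation}
Since $N(\sigma,0)=N_{s\sigma s}$, this proves (1). Now let $a\in\Gamma$ be a unit. Then $\mu_m\equiv\mu_{m+1}$ and $B=B'$.

Suppose that $\sigma$ is not normal. Put $Z=E+E_{\sigma(m),\sigma(m+1)}$ in the first two cases of \eqref{eq:interlaced}, and $Z=E$ in the third. Then $Z$ is strictly upper triangular of degree $0$, and it commutes with $N_\sigma$. Indeed, in the first two cases it maps one two-term summand of $N_\sigma$ identically to another, and in the third $ZN_\sigma=N_\sigma Z=0$. So we may apply \eqref{eq:reduce} with $D=N_\sigma$, $u=1+aZ$ and $c=a$, for which $\tilde c=0$. Thus $N(\sigma,a)$ has type $s\sigma s$, proving (2).

Suppose that $\sigma$ is normal, so that $\tau=s\sigma s$ is not. The identity
\[
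\begin{pmatrix}1&0\\a&1\end{pmatrix}=\begin{pmatrix}a^{-1}&1\\1&0\end{pmatrix}\begin{pmatrix}a&1\\0&-a^{-1}\end{pmatrix}
\]
says that $sT(a)=T(a^{-1})\,b$ with $b\in B$. As $N_\sigma=sN_\tau s$, we get $N(\sigma,a)=b^{-1}N(\tau,a^{-1})\,b$. By the previous paragraph this has type $s\tau s=\sigma$, proving (3).
\end{proof}

\subsection{Vertices}

\begin{lemma}\label{lem:vertex}
In a vertex strip, let $D$ have type $\sigma$.
\begin{enumerate}
\item If $R$ is a field and \eqref{eq:MC} holds, then $D'$ has a type $\sigma'$, and $\sigma,\sigma'$ satisfy {\rm(V)}.
\item Let $\sigma'$ be a pairing such that $\sigma,\sigma'$ satisfy {\rm(V)}. Then $\epsilon$ can be chosen on the generators of the strip so that \eqref{eq:MC} holds and $D'$ has type $\sigma'$. If the vertex is a cusp of $\sL$, we can also make $\epsilon$ vanish on all its spirals except $v^0_{12}$ and $v^2_{21}$.
\end{enumerate}
\end{lemma}

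\begin{proof}
Whenever \eqref{eq:MC} holds, we have
\begin{equation}\label{eq:Psi}
D'^2=0\qquad\text{and}\qquad\Psi D=D'\Psi,\qquad\text{where}\quad
\Psi=\begin{pmatrix}1&Ph&0\\0&g&0\\0&0&1\end{pmatrix}.
\end{equation}
To see this, note that $D^2=0$ gives $D^{UU}P=-Pd$, $QD^{WW}=-dQ$ and $D^{UU}S+SD^{WW}=-PQ$. The three blocks of $D'^2$ above the diagonal are therefore
\[
P(fd'-df),\qquad(d'g-gd)Q,\qquad P(fg-1-dh-hd)Q.
\]
The only blocks of $D'\Psi-\Psi D$ that are not visibly zero are $P(fg-1-dh-hd)$ and $d'g-gd$. All of these vanish by \eqref{eq:equiv}.

(1) Let $I$ consist of $V$, a final segment of $U$ and an initial segment of $W$. Let $I'$ be the same set with $V'$ in place of $V$. The block $\Psi^{I'I}$ is a chain map from $D^{II}$ to $D'^{I'I'}$. It is block triangular, and its diagonal blocks $1,g,1$ are quasi-isomorphisms. By the five lemma it is a quasi-isomorphism.

Taking $I$ to be the whole slice shows that $D'$ is acyclic, so it has a type $\sigma'$ by Lemma~\ref{lem:normal}. In general, equality of the dimensions of homology gives
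\[
\rk D'^{I'I'}-\rk D^{II}=\tfrac12(\#V'-\#V),
\]
which does not depend on $I$. By \eqref{eq:rank}, the pairings $\sigma$ and $\sigma'$ have the same pairs between $U$ and $W$. They have the same pairs inside $U$ and inside $W$, because those blocks of $D$ and $D'$ agree.

(2) Write $D=uN_\sigma u^{-1}$, and let $\phi$ be the induced matching. Define matrices indexed by $V\sqcup V'$ by
\[
M_0=\begin{pmatrix}N_\sigma^{VV}&0\\0&N_{\sigma'}^{V'V'}\end{pmatrix},\qquad
M_1=\begin{pmatrix}0&F\\F^{\mathsf T}&0\end{pmatrix},\qquad
M_2=-M_0^{\mathsf T},\qquad M_n=0\quad(n\ge3),
\]
where $F_{ij}=1$ if $\phi(i)=j$, and $F_{ij}=0$ otherwise. Since $\phi$ is $\rho$-graded, $M_n$ has degree $1-n$.

The matrix $-(M_0M_2+M_2M_0)$ projects onto the half-edges that $\phi$ matches within one side, and $M_1^2$ projects onto the others. All remaining products $M_aM_b$ vanish. So the $M_n$ satisfy the second condition of \eqref{eq:MC}. Let $X_n$ be the conjugate of $M_n$ by $\diag(u^{VV},1)$. Then $d=u^{VV}N_\sigma^{VV}(u^{VV})^{-1}=D^{VV}$, so all of \eqref{eq:MC} holds. We send the crossings of the half twist to $0$, so that $G=1$, and define $\epsilon(Y_n)$ by \eqref{eq:X}.

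To find the type of $D'$, consider the block diagonal matrices
\[
\theta=\diag(1,F,1),\qquad\pi=\diag(0,\,1-F^{\mathsf T}F,\,0).
\]
The map $\theta$ kills the pairs of $\sigma'$ inside $V'$, and carries every other pair of $\sigma'$ to a pair of $\sigma$, preserving its order. Hence $N_\sigma\theta=\theta N_{\sigma'}$. The map $\pi$ projects onto the pairs of $\sigma'$ inside $V'$. On these $f=u^{VV}F$ vanishes and $d'$ agrees with $N_{\sigma'}$, so $D'\pi=\pi N_{\sigma'}$. Together with \eqref{eq:Psi}, this gives
\[
D'u'=u'N_{\sigma'}\qquad\text{for}\qquad u'=\Psi u\theta+\pi.
\]
The matrix $u'$ has degree $0$ and is block upper triangular. Since $g=F^{\mathsf T}(u^{VV})^{-1}$, its diagonal blocks are $u^{UU}$, $1$ and $u^{WW}$. Thus $u'\in B'$, and $D'$ has type $\sigma'$.

At a cusp we have $M_0=E_{12}$, $M_1=0$ and $M_2=-E_{21}$. This proves the last claim for a left cusp, and for a right cusp when $u^{VV}$ is diagonal. At a right cusp, $V=\{m,m+1\}$ is a pair of $\sigma$, so $E_{m,m+1}$ commutes with $N_\sigma$. We may therefore begin by replacing $u$ with $u\,(1-u_{mm}^{-1}u_{m,m+1}E_{m,m+1})\in B$, which makes $u^{VV}$ diagonal.
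\end{proof}

\subsection{Existence of rulings and augmentations}

\begin{theorem}\label{thm:main}
For every nonzero commutative ring $R$, the graph $\sL$ has a $\rho$-graded normal ruling if and only if there is a $\rho$-graded augmentation $\cA(\sL)\to R$.
\end{theorem}

\begin{proof}
Suppose that an augmentation exists. After dividing by a maximal ideal, we may assume that $R$ is a field. Composing with \eqref{eq:smooth} gives an augmentation of $\cA(\sL^+)$. The empty matrix on slice $0$ has the empty type. By Proposition~\ref{prop:local}, Lemma~\ref{lem:crossing} and Lemma~\ref{lem:vertex}(1), the matrix $D$ on each successive slice has a type, and these types form a pairing sequence. Proposition~\ref{prop:rulings} then gives a ruling.

Conversely, suppose that a ruling exists, and take a pairing sequence. It suffices to treat $R=\Z$. We define $\epsilon$ on $\cA(\sL^+)$ one strip at a time, so that $D$ has the prescribed type on every slice. At a crossing we use Lemma~\ref{lem:crossing}, with $\tilde c=0$ in the first alternative of (C) and $\tilde c=1$ in the second. At a vertex we use Lemma~\ref{lem:vertex}(2). By Proposition~\ref{prop:local}, $\epsilon$ is an augmentation. At each cusp it vanishes on all spirals except $v^0_{12}$ and $v^2_{21}$. The equation $\epsilon(\partial v^2_{11})=0$ shows that these two have the same value $\pm1$.

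It remains to remove these signs, which we do by the rescaling that is used to move base points \cite{NR}. Choose a sign $\eta(e)$ for each edge $e$ of $\sL^+$. Each generator involves two edges $e,e'$, possibly equal, and we multiply its value by $\eta(e)\eta(e')$. Every side of a polygon lies on one edge and has a corner at each end. So the value of every word in $\partial c$ is multiplied by the same sign as the value of $c$. The same holds in \eqref{eq:dv}. Hence the result is again an augmentation.

The cusps divide each edge of the left closure of $\sL$ into a chain of edges of $\sL^+$. We cut each closed component without vertices at its base point, so that it becomes a chain too. Choosing $\eta$ successively along each chain, we arrange that $\epsilon(v^0_{12})=\epsilon(v^2_{21})=1$ at every cusp that is not a base point. Now $\epsilon$ factors through \eqref{eq:smooth}, with $\epsilon(t)=\pm1$ at the base points. It is therefore a $\rho$-graded augmentation of $\cA(\sL)$.
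\end{proof}

\end{document}
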